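# ON A LOCAL GAUGE FOR THE HEAT FLUX AND SHARP BOUNDS FOR THE THERMAL DIFFUSION CONSTANT

Claude

*Autonomous unpublished manuscript*

The thermal diffusion constant $\alpha_T$ of an infinitely dilute solution is determined by the heat flux that accompanies isothermal diffusion. This relation alone neither gives the constant nor restricts it, because the Onsager inequality becomes empty as the concentration vanishes. We solve both problems for a solute with general short-range kinetics in a lattice solvent that obeys a microscopic Fourier law. An explicit gauge transformation replaces the heat flux of the whole sample with a flux confined to a finite neighbourhood of one molecule. This yields an exact local formula for $\alpha_T$, and a convergent procedure for evaluating it from equilibrium averages with an error bound at every step. The first step is the activation-energy formula for the Soret effect, and its error bound is sharp. A macroscopic entropy balance gives a sharp bound with the same geometric constant for a particle in a viscous liquid.

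*Keywords:* dilute solutions, thermal diffusion, heat of transport, gauge invariance, variational bounds

## 1. Introduction

A temperature gradient separates the components of a solution, and predicting the strength of this separation from molecular properties is a long-standing problem [1–3]. For infinitely dilute solutions, Goldobin [4] removed the gauge contribution from the Onsager cross coefficient $\alpha$ and obtained $\alpha_T=\chi/(k_BD)$. Here $D$ is the diffusion coefficient, and $\chi$ measures the heat flux caused by a concentration gradient. This is a form of the heat-of-transport relation [1]. He proposed using it to calculate $\alpha_T$ from first principles in an isothermal system, but left $\chi$ undetermined. The only restriction in [4] is $KD>k_B\alpha^2n$, where $K/T^2$ is the thermal conductivity. It says nothing as the concentration $n\to0$.

Explicit kinetic expressions for $\alpha_T$ commonly rest on a closure. Prigogine's model and its extensions use activation energies of diffusion [5]. Liang, Busiello and De Los Rios [6] derived $\alpha_T=d\ln D_0/d\ln T$ for a molecule with fast internal transitions in a prescribed temperature field, where $D_0$ is the diffusivity averaged over internal states. The lattice theories [7,8] conserve energy, but their closed formulas use local equilibrium. These formulas come without error bounds.

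The Green–Kubo formula needs no closure. However, it correlates one molecule with the heat flux of the entire sample, whose variance grows with the volume. Microscopic gauge invariance [9] has been used to reduce the variance of this flux [10], which nevertheless remains extensive. Variational principles bound diagonal transport coefficients from above [11] and from below [12,13]. Applied to the total heat flux, they leave an extensive quantity in the bound on the cross coefficient.

In the present work the proposal of [4] is carried out for a class of energy-conserving microscopic models. We assume neither local equilibrium, weak coupling, nor a separation of time scales. The exact local formula is Eq. (15), and the convergent procedure is given by Eqs. (18) and (19). Its first step reads

$$
k_B\left(\alpha_T-\frac{d\ln D_0}{d\ln T}\right)^2\le W\left(\frac1D-\frac1{D_0}\right),\qquad W=(\lambda+c\nu)P+D_0C_a. \tag{1}
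$$

Here $\lambda$ and $c$ are the conductivity and heat capacity of the solvent, and $D_0$ is the short-time diffusion coefficient. The jump frequency $\nu$ and the heat capacity $C_a$ of a molecule about to jump are equilibrium averages. The constant $P$ depends only on the geometry of the solvation shell. For a shell of radius $R$, it satisfies $P\le(6\pi+o(1))R^3$. We show that $P$ cannot be replaced in (1) by any smaller number.

The projection formalism used below is standard [11,14]. The new ingredient is a transformation that combines the temperature field around a perfectly conducting inclusion with the heat flow around an insulating one.

## 2. Thermal diffusion of a single solute molecule

### 2.1. General thermodynamic analysis

All gradients and fluxes below are taken along the axis $x_1$. For an anisotropic solute, the coefficients are the corresponding diagonal components. Write the chemical potential as $\mu=k_BT\ln n+\Delta\mu(T)$, and put $h=-T^2\partial_T(\Delta\mu/T)$. The solute flux of [4] is

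$$
J_n=\alpha n\nabla\frac1T-\frac{Dn}{k_B}\nabla\frac\mu T=-Dn\left(\frac{\nabla n}{n}+\alpha_T\frac{\nabla T}{T}\right),\qquad
\alpha_T=\frac{k_B\alpha-hD}{k_BTD}=\frac{\chi}{k_BD}. \tag{2}
$$

Under $\mu\to\mu+AT+B$ one has $h\to h+B$ and $k_B\alpha\to k_B\alpha+BD$, so $\chi$ is invariant.

The Onsager inequality degenerates because it compares a cross effect of order $n$ with the dissipation in the whole solvent. A finite restriction appears if the entropy balance is written for the neighbourhood of one particle. We first show this macroscopically, without fluctuations. The later subsections do not depend on this argument.

Suppose that outside a sphere of radius $R$ around the particle, the liquid obeys the steady Stokes and Fourier equations with viscosity $\eta$ and conductivity $\lambda$. Inside the sphere we assume only linear response and non-negative entropy production $\dot S$. A force $F$ on the particle and a distant temperature gradient $g$ produce the velocity $U=\beta F-bg$. To second order in the perturbation, the energy and entropy balances give

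$$
T\dot S=FU-\mathcal D+\frac{\lambda}{T}\oint_{r=R}\delta T\,\partial_r\delta T\,dA, \tag{3}
$$

where $\mathcal D$ is the viscous dissipation outside the sphere.

Compare the outer flow with that of a rigid sphere moving at unit speed. The latter dissipates $6\pi\eta R$, and integration by parts shows that the mixed dissipation integral of the two flows equals $F$. The Cauchy–Schwarz inequality gives $\mathcal D\ge\beta_RF^2$, where $\beta_R=(6\pi\eta R)^{-1}$.

The part of $\delta T$ proportional to $x_1$ is $[g+(\tau-g)R^3/r^3]x_1$, with some amplitude $\tau$. Its contribution to the integral in (3) is $V_R\tau(3g-2\tau)\le 9V_Rg^2/8$, where $V_R=4\pi R^3/3$. All other harmonics decay with $r$ and contribute non-positively. Therefore

$$
(\beta-\beta_R)F^2-bFg+\frac{9\lambda V_R}{8T}g^2\ge0
$$

for all $F$ and $g$. Hence

$$
Tb^2\le6\pi\lambda R^3(\beta-\beta_R). \tag{4}
$$

Equality holds for a reversible converter. Let the liquid on the sphere translate rigidly, and let the particle slip relative to it with velocity $U_s$. Let the outward heat flux be $\gamma U_sx_1/R$, and let $F=\gamma V_R\tau/T$, with a constant $\gamma$. Then $\dot S=0$. Matching heat fluxes gives $\gamma U_s=\lambda(2\tau-3g)$. Thus $b=3\lambda/\gamma$ and $\beta-\beta_R=2\lambda T/(\gamma^2V_R)$, which saturates (4).

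If one puts $D=k_BT\beta$ and $b=D\alpha_T/T$, then (4) implies $k_B\alpha_T^2\le6\pi\lambda R^3/D$. This identification omits the Brownian contribution $d\ln D/d\ln T$ to $\alpha_T$, which matters for molecules. We therefore turn to a description that retains the fluctuations.

### 2.2. Microscopic kinetics

As in [4], the solvent is incompressible and at rest, and energy is transported both by moving molecules and by exchange between neighbours. We represent the solvent by a cubic lattice of unit cells. Cell $x$ has a state $s_x$ from a finite set, with energy $e(s_x)$.

Coordinates are measured from the solute molecule. The molecule and the solvent bound to it occupy a finite *core* $\Gamma\ni0$. The core has an arbitrary finite set of states $\sigma$, with energies $H(\sigma)$. The *shell* $\Lambda$ is any finite set containing $\Gamma$ and its nearest neighbours. A bond is called *outer* if at least one of its ends lies outside $\Lambda$.

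The state $\xi=(\sigma,(s_x)_{x\notin\Gamma})$ evolves by three kinds of Markov transitions.

1. *Solvent exchanges.* The two cells of an outer bond exchange energy. The rule is the same on every such bond and involves only these two cells. The mean power passed from $x$ to $y$ is $\psi(s_x)-\psi(s_y)$ for some function $\psi$. This is the microscopic Fourier law, or gradient condition [11]. For example, swapping the two states at rate $\kappa$ gives $\psi=\kappa e$ for any energy spectrum.
2. *Internal moves.* The contents of $\Lambda$ change in an arbitrary way.
3. *Jumps.* The molecule moves by a unit lattice vector $z$, and the contents of $\Gamma\cup(\Gamma+z)$ are rearranged in an arbitrary way. The total rate $r_z(\sigma)$ of jumps by $z$ depends only on the core.

The rates of the last two kinds depend only on the contents of $\Lambda$. No rate depends on $T$. Each transition conserves energy and is in detailed balance with its reverse under the product Gibbs distribution. Averages over this distribution are denoted by $\mathbb E$. We write

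$$
\varepsilon_x=e(s_x)-\mathbb Ee,\qquad \varepsilon_\Gamma=H-\mathbb EH,\qquad
c=\frac{\mathbb E\varepsilon_x^2}{k_BT^2},\qquad
\lambda=\frac{d\,\mathbb E\psi}{dT}=\frac{\mathbb E[\varepsilon_x\psi(s_x)]}{k_BT^2}.
$$

An *increment* $\omega$ is a function of a transition $\xi\to\xi'$ that changes sign under reversal. Its sum along the trajectory up to time $t$ is $\omega(t)$. The displacement $X(t)$ of the molecule has increment $\omega_X=z_1$. A state function $f$ has increment $df=f(\xi')-f(\xi)$. Define the drift and the scalar product by

$$
v_\omega(\xi)=\sum_{\xi\to\xi'}(\text{rate})\,\omega,\qquad
\langle\omega,\omega'\rangle=\frac12\,\mathbb E\sum_{\xi\to\xi'}(\text{rate})\,\omega\,\omega'.
$$

The generator is $\mathcal Lf=v_{df}$, and detailed balance gives

$$
\langle\omega,df\rangle=-\mathbb E[v_\omega f]. \tag{5}
$$

Let $q$ denote the energy passed from $x$ to $y$ in a solvent exchange. For an antisymmetric bond field $a(x,y)$, let $\omega_a$ equal $q\,a(x,y)$ on solvent exchanges and zero on other transitions. Applying (5) to a single bond with $f=\varepsilon_y$ gives $\frac12\mathbb E\sum(\text{rate})q^2=k_BT^2\lambda$. Hence

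$$
\|\omega_a\|^2=k_BT^2\lambda\,|a|^2, \tag{6}
$$

where $|a|^2$ is the sum of $a^2$ over unoriented outer bonds.

The heat displacement $Q(t)$ has as its increment $\omega_Q$ the change of the first moment of the excess energy. This moment is taken in the laboratory frame, with $\varepsilon_\Gamma$ placed at the molecule. Thus $Q$ is the energy displacement minus $hX$, where $h=\mathbb EH-|\Gamma|\,\mathbb Ee$ is the quantity in (2). For a periodic sample of side $L$, the Green–Kubo definitions of the coefficients in (2) are

$$
D=\lim_{t\to\infty}\lim_{L\to\infty}\frac{\mathbb E X(t)^2}{2t},\qquad
\chi T=k_BTD\alpha_T=\lim_{t\to\infty}\lim_{L\to\infty}\frac{\mathbb E[X(t)Q(t)]}{2t}. \tag{7}
$$

We shall prove that these limits exist, and we assume $D>0$. Section 2.6 checks (7) against the response to an actual temperature inhomogeneity.

In a finite sample,

$$
\mathbb E[\omega(t)\omega'(t)]=2t\langle\omega,\omega'\rangle-2\int_0^t(t-t')\,\mathbb E\big[v_\omega e^{t'\mathcal L}v_{\omega'}\big]\,dt'. \tag{8}
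$$

The first term comes from coinciding transitions and the second from distinct ones. The minus sign arises because, by detailed balance, the transitions entering a state have the opposite drift to those leaving it.

Call a function *local* if it depends on $\sigma$ and finitely many cells. Call an increment local if, in addition, it vanishes on all but finitely many bonds. For local increments the limits in (8) can be taken as follows.

Applied to a function of $l$ cells, $\mathcal L$ produces $O(l+1)$ terms, each depending on at most $l+|\Lambda|$ cells. Hence $\sup|\mathcal L^nf|\le C_fC^nn!$ for local $f$. A symmetric operator with a dense set of such analytic vectors is essentially self-adjoint (Nelson's theorem [15]). So the local functions form an operator core for $\mathcal L$ on the infinite lattice.

The same estimate shows that the spectral measure of $f$ is determined by its moments. Each moment is independent of $L$ for large $L$. The spectral measures therefore converge as $L\to\infty$, and so does (8).

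On the infinite lattice, let $\Pi$ be the orthogonal projection onto the increments that are orthogonal to $df$ for every local $f$. By (5) and the spectral theorem,

$$
\|(1-\Pi)\omega\|^2=\sup_f\big(2\mathbb E[v_\omega f]+\mathbb E[f\mathcal Lf]\big)=\int_0^\infty\mathbb E\big[v_\omega e^{t\mathcal L}v_\omega\big]\,dt.
$$

The integrand is non-negative. Substituting into (8) and polarizing gives the standard formula [11,14]

$$
\lim_{t\to\infty}\lim_{L\to\infty}\frac{\mathbb E[\omega(t)\omega'(t)]}{2t}=\langle\Pi\omega,\omega'\rangle. \tag{9}
$$

In particular, $D=\|j\|^2$, where $j=\Pi\omega_X$. Formula (9) does not apply directly to $\omega_Q$, whose squared norm grows as $k_BT^2\lambda L^3$.

### 2.3. A local gauge for the heat flux

Choose two auxiliary fields on the lattice.

- A potential $u(x)=x_1+\varphi(x)$ equals a constant $u_0$ on $\Lambda$, and $\varphi$ has finite support. It imitates the temperature around a perfect conductor.
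- An antisymmetric flow $I(x,y)$ has zero divergence at every site, vanishes on the bonds inside $\Lambda$, and equals $y_1-x_1$ on all but finitely many bonds. It imitates the heat flow around an insulator.

An explicit pair is given at the end of this subsection. The difference

$$
a(x,y)=u(y)-u(x)-I(x,y) \tag{10}
$$

has finite support and vanishes inside $\Lambda$. The geometric constant in (1) is $P=\inf|a|^2$, taken over all such pairs.

Put $I'=I-\nabla x_1$. This flow is finitely supported and divergence-free, so it is orthogonal to $\nabla\varphi$. Summing over all bonds of the lattice gives

$$
|a|^2=\sum(\nabla\varphi)^2+\sum I'^2. \tag{11}
$$

Since $\nabla\varphi=-\nabla x_1$ inside $\Lambda$, it follows that $P>0$.

Now transform the heat increment:

$$
\Omega=\omega_Q+d\Phi-\omega_I,\qquad \Phi=u_0\varepsilon_\Gamma+\sum_{x\notin\Gamma}\varphi(x)\varepsilon_x. \tag{12}
$$

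The term $d\Phi$ changes the positions to which energies are assigned. It is a gauge transformation of the kind considered in [9]. The term $\omega_I$ removes the extensive part of the noise.

On a solvent exchange, (12) gives $\Omega=q\,a(x,y)$. On an internal move it gives $u_0$ times the change of energy in $\Lambda$, which is zero.

For a jump, put $G=\Gamma\cup(\Gamma+z)$, and let $\varepsilon_G$ be the excess energy in $G$. It is conserved in the jump. For $y\in G$, both $y$ and $y-z$ belong to $\Lambda$. In the sum of the first moment and $\Phi$, all the energy in $G$ therefore has weight $u_0$ before the jump and $u_0+z_1$ after it. A cell $y\notin G$ keeps its energy, and its weight changes by $\varphi(y-z)-\varphi(y)$. For $y\in G$ this last difference equals $z_1$. Consequently,

$$
\Omega=\begin{cases}
q\,a(x,y)&\text{on solvent exchanges},\\[2pt]
0&\text{on internal moves},\\[2pt]
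z_1\varepsilon_\Gamma+\displaystyle\sum_{y\notin\Gamma}\big[\varphi(y-z)-\varphi(y)\big]\varepsilon_y&\text{on jumps}.
\end{cases} \tag{13}
$$

This increment is local.

It remains to check that the transformation preserves the cross coefficient. By the microscopic Fourier law, the drift of $\omega_I$ is

$$
\sum_{\{x,y\}}I(x,y)\big[\psi(s_x)-\psi(s_y)\big]=\sum_{x\notin\Gamma}\psi(s_x)\operatorname{div}I(x)=0.
$$

Also $\langle\omega_X,\omega_I\rangle=0$, because these increments are supported on different transitions. Equation (8) then gives $\mathbb E[X(t)\omega_I(t)]=0$ at every time.

Put $D_0=\|\omega_X\|^2$. Equation (8) gives $\mathbb EX(t)^2\le2D_0t$. Therefore, for all sufficiently large $L$,

$$
\big|\mathbb E[X(t)Q(t)]-\mathbb E[X(t)\Omega(t)]\big|\le2\sqrt{2D_0t\,\mathbb E\Phi^2}. \tag{14}
$$

The right-hand side is $o(t)$ and does not depend on $L$. By (9), the second limit in (7) exists, and

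$$
\boxed{\ \chi=\frac{\langle j,\Omega\rangle}{T},\qquad \alpha_T=\frac{\langle j,\Omega\rangle}{k_BT\,\|j\|^2}.\ } \tag{15}
$$

Formula (15) is exact for every admissible pair $(u,I)$. The support of the gauge does not have to be sent to infinity. The variance of $\Omega(t)$ is at most $2t\|\Omega\|^2$, independently of the sample size. No definition of the heat flux inside the shell is needed.

To construct a pair, suppose that $\Lambda$ lies in the ball $r\le R$. Take $R_1=R+2$ and $R_2>R_1$. Let $\varrho(r)$ equal $0$ for $r\le R_1$ and $1$ for $r\ge R_2$, and let

$$
\varrho(r)=\frac{1-R_1^3/r^3}{1-R_1^3/R_2^3}
$$

in between. Put $u=\varrho x_1$. Let $I(x,y)$ be the circulation of $\frac12\varrho\,\mathbf e_1\times\mathbf x$ around the unit square dual to the bond. This flow is exactly divergence-free.

The continuum counterpart of (10) is

$$
\nabla(\varrho x_1)-\operatorname{curl}\big(\tfrac12\varrho\,\mathbf e_1\times\mathbf x\big)=\tfrac12r\varrho'\,(3n_1\mathbf n-\mathbf e_1),\qquad \mathbf n=\mathbf x/r.
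$$

The integral of its square is $2\pi\int r^4\varrho'^2dr=6\pi R_1^3/(1-R_1^3/R_2^3)$. As $R\to\infty$ at fixed $R_2/R_1$, the sum $|a|^2/R^3$ is a Riemann approximation to the rescaled integral, whose integrand is bounded and piecewise continuous. Letting $R_2/R_1\to\infty$ afterwards gives $P\le(6\pi+o(1))R^3$. This is the constant found in (4).

### 2.4. Evaluation of the thermal diffusion constant

Put $\bar r=(r_{\mathbf e_1}+r_{-\mathbf e_1})/2$, so that $D_0=\mathbb E\bar r$. Define the equilibrium averages

$$
E_a=\frac{\mathbb E[\bar r\,\varepsilon_\Gamma]}{D_0}=k_BT^2\frac{d\ln D_0}{dT},\qquad
C_a=\frac{\mathbb E[\bar r\,(\varepsilon_\Gamma-E_a)^2]}{k_BT^2D_0},\qquad
\nu=\max_z\mathbb Er_z. \tag{16}
$$

The variables $\varepsilon_y$ in (13) have zero mean and are independent of one another and of $\sigma$. Hence $\langle\omega_X,\Omega\rangle=D_0E_a$. For $\Omega_0=\Omega-E_a\omega_X$, Eqs. (6) and (13) give

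$$
\frac{\|\Omega_0\|^2}{k_BT^2}=\lambda|a|^2+D_0C_a+\frac c2\sum_z\mathbb Er_z\sum_{y\notin\Gamma}\big[\varphi(y-z)-\varphi(y)\big]^2.
$$

Each bond occurs at most twice in the last double sum. By (11),

$$
\|\Omega_0\|^2\le k_BT^2W_a,\qquad W_a=(\lambda+c\nu)|a|^2+D_0C_a. \tag{17}
$$

The only unknown in (15) is $j$, which solves the isothermal diffusion problem. Take any finite-dimensional space $V$ of local functions. Let $j_V$ be the increment of smallest norm of the form $\omega_X+df$ with $f\in V$, and set

$$
D_V=\|j_V\|^2,\qquad \alpha_V=\frac{\langle j_V,\Omega\rangle}{k_BTD_V}. \tag{18}
$$

Finding these numbers requires only a finite linear system. Its coefficients are equilibrium averages over finitely many cells.

The orthogonality conditions for $j$ and $j_V$ give $\langle j,\omega_X\rangle=\langle j,j_V\rangle=D$ and $\langle j_V,\omega_X\rangle=D_V$. Therefore the increment $\Delta=j/D-j_V/D_V$ satisfies

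$$
\langle\Delta,\omega_X\rangle=0,\qquad \|\Delta\|^2=\frac1D-\frac1{D_V}.
$$

By (15) and (18), $k_BT(\alpha_T-\alpha_V)=\langle\Delta,\Omega\rangle=\langle\Delta,\Omega_0\rangle$. The Cauchy–Schwarz inequality and (17) now yield

$$
\boxed{\ k_B(\alpha_T-\alpha_V)^2\le W_a\left(\frac1D-\frac1{D_V}\right).\ } \tag{19}
$$

As $V$ increases to exhaust the local functions, $D_V$ decreases to $D$ by the definition of $\Pi$. Hence $\alpha_V\to\alpha_T$.

Every variational calculation of the diffusion coefficient thus also gives the thermal diffusion constant with an error bound. The value of $D$ in (19) may be replaced by any positive lower bound for it.

For $V=\{0\}$ we have $D_V=D_0$ and $\alpha_V=E_a/(k_BT)$, whatever the gauge. Taking the infimum over the gauge proves (1).

In particular, the activation-energy formula is exact whenever $D=D_0$. In general, its error is controlled by the excess friction $k_BT(1/D-1/D_0)$ caused by correlations between jumps. The constant $W$ does not depend on the rates of the internal moves.

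### 2.5. A solute that approaches the bound

We now show that, for any given core and shell, the ratio of the two sides of (1) can be made arbitrarily close to one. The example is a microscopic version of the converter of Section 2.1.

Take cells with $e(s)=s\in\{0,1\}$, swapped at unit rate on outer bonds. The fields (10) form an affine space. Let $a_*$ be the element of smallest norm in its closure, so that $|a_*|^2=P$.

Varying $u$ shows that $a_*$ has zero divergence outside $\Lambda$ and zero total flux out of $\Lambda$. It can therefore be completed to a divergence-free flow by a flow $J(x,y)$ between pairs of sites of $\Lambda$.

Varying $I$ shows that $a_*$ has zero circulation around every cycle of outer bonds. It is therefore the restriction of a square-summable gradient on $\mathbb Z^3$. Gradients of finitely supported functions are dense among such gradients, since a square-summable field with zero curl and zero divergence has zero Fourier transform.

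Given $\delta>0$, we can thus choose an admissible $a$ and a finitely supported rational-valued function $w$ such that, on outer bonds,

$$
|a-a_*|\le\delta,\qquad |\nabla w-a_*|\le\delta.
$$

Let $m$ be a common denominator of the values of $w$.

The core consists of ordinary cells and a counter $\ell\in\{0,\dots,M\}$ that carries no energy. The molecule has the following transitions.

- Each pair $x,y\in\Lambda$ is swapped at rate $N$. A swap passing energy $q$ from $x$ to $y$ changes $\ell$ by $-mq[w(y)-w(x)]$. It is forbidden if the counter would leave its range. We call these swaps *counted*.
- Let $\ell_0\ge1$ bound the changes of the counter. Define the *end zone* by $\ell\le\ell_0$ or $\ell\ge M-\ell_0$. Within this zone, the steps $\ell\to\ell\pm1$ and uncounted swaps of pairs in $\Lambda$ also occur, at unit rate.
- At unit rate, the molecule jumps by $\mathbf e_1$ with $\ell:M\to0$, and by $-\mathbf e_1$ with $\ell:0\to M$. The cells are unchanged in the laboratory frame.

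All rates are symmetric, so the counter is uniformly distributed and the assumptions of Section 2.2 hold. We have $E_a=0$, $C_a=c|\Gamma|$ and $D_0=\nu=1/(M+1)$. The end zone has probability $O(1/M)$. We shall let $M\to\infty$ first, then $N\to\infty$, and finally $\delta\to0$.

Consider

$$
\zeta=\frac Mm\,\omega_X+d\Big(\frac\ell m+\sum_xw(x)\varepsilon_x\Big),\qquad\text{so that}\quad j=\frac mM\,\Pi\zeta.
$$

The increment $\zeta$ equals $q\nabla w$ on solvent exchanges and vanishes on counted swaps. On all other transitions, which occur only in the end zone, it is bounded independently of $M$. Comparing also with (13), we obtain

$$
\|\zeta-\omega_{a_*}\|+\|\Omega-\omega_{a_*}\|\le2\delta\sqrt{k_BT^2\lambda}+O(M^{-1/2}). \tag{20}
$$

Next we show that $\omega_{a_*}$ is close to the range of $\Pi$. Let $\theta$ equal $\omega_{a_*}$ on solvent exchanges, $qJ(x,y)/N$ on counted swaps, and zero otherwise. Then $\|\theta-\omega_{a_*}\|^2=O(1/N)$, uniformly in $M$.

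Since $a_*+J$ is divergence-free, the drift of $\theta$ comes only from the forbidden swaps. It is a local function supported in the end zone. Expressed through the distance of $\ell$ from the nearer end, it does not depend on $M$.

This drift can be cancelled using the unit-rate transitions of the end zone, on which a drift is just the divergence of a flow on the graph of states. First carry it to $\ell=0$ along the counter steps and the jump. This leaves a local function of the cells at $\ell=0$, independent of $M$.

The mean of that function vanishes for independent cells of every density. Indeed, each such distribution, with a uniform counter, is reversible, and so every drift has zero mean under it. Take a cube containing the support of the function. The function then has zero sum over the configurations of the cube with any fixed energy. These configurations are connected by unit-rate swaps, so it is the divergence of a flow along those swaps.

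The total correction is local, bounded independently of $M$, and confined to the end zone. We have obtained an increment $\theta'$ with zero drift and $\|\theta'-\theta\|^2=O(1/M)$. By (5), $\Pi\theta'=\theta'$. Hence

$$
\|\Pi\zeta-\omega_{a_*}\|\le\|\zeta-\theta'\|+\|\theta'-\omega_{a_*}\|.
$$

By (20), both $\Pi\zeta$ and $\Omega$ approach $\omega_{a_*}$ in norm in the stated order of limits. In particular, $D>0$. Equations (15) and (6) give

$$
k_BD\alpha_T^2=\frac{\langle\Pi\zeta,\Omega\rangle^2}{k_BT^2\|\Pi\zeta\|^2}\longrightarrow\lambda P. \tag{21}
$$

At the same time $D=O(M^{-2})$, so $D/D_0\to0$, while $W\to\lambda P$. The ratio of the two sides of (1) therefore tends to one.

In this example $\alpha_T\to+\infty$. Reversing the direction of the jumps gives $\alpha_T\to-\infty$. In both cases $h=E_a=0$. Thus no bound that uses only the solvent, the shell, and the solvation and activation energies is possible. The growth as $D^{-1/2}$ allowed by (1) does occur.

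### 2.6. Response to a non-uniform temperature

Finally, we verify without invoking Onsager's principle that (15) is the coefficient of the Soret effect. In this subsection we assume $\psi=\kappa e$. We also assume ergodicity: on the infinite lattice, a square-integrable $f$ with $df=0$ is constant. Scalar products are now antilinear in the first argument, and $(f,g)=\mathbb E[\bar fg]$.

Let the molecule initially be distributed uniformly. Given its position, let the cells and the core have the local temperature $T+\delta T\cos kx_1$, where $2\pi/k$ is an integer dividing $L$. Put

$$
\hat\varepsilon_k=\varepsilon_\Gamma+\sum_{x\notin\Gamma}e^{ikx_1}\varepsilon_x.
$$

To first order in $\delta T$, the relative amplitude of the resulting concentration wave is $\delta T\,S_k(t)/(k_BT^2)$, where

$$
S_k(t)=\mathbb E\big[\hat\varepsilon_k(\xi_0)e^{-ikX(t)}\big]=\big(1,e^{t\mathcal L_k}\hat\varepsilon_k\big).
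$$

The second equality follows by time reversal. The operator $\mathcal L_kf=\sum(\text{rate})[e^{ikz_1}f(\xi')-f(\xi)]$ is self-adjoint, and

$$
-(f,\mathcal L_kg)=\langle d_kf,d_kg\rangle,\qquad d_kf=e^{ikz_1/2}f(\xi')-e^{-ikz_1/2}f(\xi).
$$

Put $\kappa_k=2\kappa(1-\cos k)$ and $b_k=\mathcal L_k\hat\varepsilon_k+\kappa_k\hat\varepsilon_k$. The terms from cells outside $\Lambda$ cancel, so $b_k$ is local. We have

$$
\dot S_k=-\kappa_kS_k+(1,e^{t\mathcal L_k}b_k),\qquad S_k(0)=0.
$$

The moment argument of Section 2.2 applies to $\mathcal L_k$ and allows us to take $L\to\infty$. For $p>0$ we then obtain

$$
\int_0^\infty e^{-pt}S_k(t/k^2)\,dt=\frac{(g_k,b_k)}{p\,(pk^2+\kappa_k)},\qquad g_k=pk^2(pk^2-\mathcal L_k)^{-1}1. \tag{22}
$$

The function $g_k$ satisfies $\|g_k\|\le1$ and

$$
pk^2(f,g_k-1)+\langle d_kf,d_kg_k\rangle=0. \tag{23}
$$

Taking $f=g_k$ gives $\|d_kg_k\|=O(k)$. Since

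$$
d_kg_k=dg_k+\tfrac{ik}2\,\omega_X\big[g_k(\xi)+g_k(\xi')\big]+O(k^2),
$$

we also have $\|dg_k\|=O(k)$. By ergodicity, $g_k$ converges weakly along a subsequence to a constant $g_0$. Along a further subsequence, $d_kg_k/(ik)$ converges weakly to $g_0\omega_X$ plus an element of the kernel of $\Pi$.

Divide (23) by $k$, with $f$ local. This shows that the latter limit is orthogonal to every $df$, so it equals $g_0j$. Divide (23) by $k^2$, with $f=1$. This gives $g_0=p/(p+D)$. The limits are thus independent of the subsequence, and $dg_k/(ik)$ converges weakly to $g_0(j-\omega_X)$.

Energy conservation gives $b_k=ikv+k^2b^{(2)}+O(k^3)$. Here $v$ is the drift of $\omega_Q$, which is also the drift of $\Omega-d\Phi$. On jumps, $d_k\hat\varepsilon_k=ik\omega_Q+O(k^2)$. The identity $\mathbb Eb_k=-\langle d_k1,d_k\hat\varepsilon_k\rangle$ therefore gives $\mathbb Eb^{(2)}=-\langle\omega_X,\Omega-d\Phi\rangle$. Using (5), we find

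$$
\frac{(g_k,b_k)}{k^2}\longrightarrow-g_0\langle j-\omega_X,\Omega-d\Phi\rangle-g_0\langle\omega_X,\Omega-d\Phi\rangle=-g_0\langle j,\Omega\rangle.
$$

Substitution into (22) yields

$$
\lim_{k\to0}\frac{\delta T}{k_BT^2}\int_0^\infty e^{-pt}S_k(t/k^2)\,dt=-\frac{D\alpha_T}{(p+D)(p+\kappa)}\,\frac{\delta T}{T}. \tag{24}
$$

This is exactly the Laplace transform of the linear response predicted by the flux (2) together with the heat equation $\partial_tT=\kappa\nabla^2T$, with $\alpha_T$ given by (15).

## 3. Conclusion

The freedom in defining the heat flux goes well beyond the shift of the chemical potential by $AT+B$. For the models considered here, it is enough to confine the flux to a finite neighbourhood of one molecule. The coefficient $\chi$, which is phenomenological in [4], is then given by (15) and can be evaluated by (18) with the error bound (19). The Onsager inequality is replaced by (1), which stays finite at infinite dilution and is sharp. The formula $\alpha_T=d\ln D_0/d\ln T$ of [6] appears as the first member of a convergent sequence.

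Sharpness over all solutes does not make the first bound tight for a typical one. For $\lambda=0.6$ W/(m·K), $D=2\times10^{-9}$ m²/s and $R=0.5$ nm, the scale $(6\pi\lambda R^3/k_BD)^{1/2}$ is about $2\times10^2$. This is far above the constants usual for small molecules. Quantitative use therefore calls for (15), or for (19) with a non-trivial trial space.

The microscopic results are proved for reversible lattice kinetics without momentum transport. The gradient condition is imposed on the solvent outside the shell, but not on the solute or the shell. For a flowing liquid we have proved only the macroscopic inequality (4). Extending the local formula to Hamiltonian liquids remains open.

## References

1. S.R. de Groot, P. Mazur, *Non-Equilibrium Thermodynamics*, North-Holland, 1962.
2. A. Würger, Is Soret equilibrium a non-equilibrium effect? *C. R. Mécanique* **341**, 438 (2013).
3. W. Köhler, K.I. Morozov, The Soret effect in liquid mixtures – a review, *J. Non-Equilib. Thermodyn.* **41**, 151 (2016).
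4. D.S. Goldobin, On thermal diffusion and gauge transformations for thermodynamic fluxes and forces, arXiv preprint (2017).
5. P.-A. Artola, B. Rousseau, G. Galliéro, A new model for thermal diffusion: kinetic approach, *J. Am. Chem. Soc.* **130**, 10963 (2008), and the work of Prigogine and co-workers cited there.
6. S. Liang, D.M. Busiello, P. De Los Rios, Emergent thermophoretic behavior in chemical reaction systems, *New J. Phys.* **24**, 123006 (2022); arXiv:2102.03197.
7. C. Gutiérrez-Ariza, P.I. Hurtado, The kinetic exclusion process: a tale of two fields, arXiv:1905.03142.
8. R. Belousov, J. Elliott, A. Erzberger, Ensemble theory of thermodiffusion, arXiv:2607.27839.
9. A. Marcolongo, P. Umari, S. Baroni, Microscopic theory and quantum simulation of atomic heat transport, *Nature Phys.* **12**, 80 (2016).
10. A. Marcolongo, L. Ercole, S. Baroni, Gauge optimization of time series for thermal-transport simulations, arXiv:1909.13580.
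11. H. Spohn, *Large Scale Dynamics of Interacting Particles*, Springer, 1991.
12. A. Shapira, A Thomson-type variational principle for diffusion coefficients, arXiv:2606.04636.
13. P. Gaspard, T. Gilbert, Complementary variational principles for the thermal conductivity of stochastic energy exchange processes, arXiv:2612.22591.
14. C. Kipnis, S.R.S. Varadhan, *Commun. Math. Phys.* **104**, 1 (1986); A. De Masi, P.A. Ferrari, S. Goldstein, W.D. Wick, *J. Stat. Phys.* **55**, 787 (1989).
15. M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975, Theorem X.39.
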